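\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{Critical fluctuations at a Hopf bifurcation\\ under arbitrarily degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

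\begin{abstract}
We consider an $n$-dimensional system near a supercritical Hopf bifurcation, perturbed by the noise $\sqrt\epsilon\,\sigma(X)\de B$. Aleandri and Dai Pra identified the limit of the critical amplitude on the scale $\epsilon^{1/4}$. Their limit is random only if the noise acts directly on the critical plane. We impose no nondegeneracy condition on $\sigma$ and show that, for smooth coefficients, a single diffusion with three computable parameters governs the squared amplitude on all polynomial scales. If one Lie bracket leaves the stable subspace, the approximation holds up to exponentially long times, with a polynomially small error, from every point of the basin of attraction. At the critical parameter the long time law then falls into exactly four classes. In one of them the amplitude has no scaling exponent: its logarithm, divided by $\log\epsilon$, is asymptotically uniform on an interval.
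\end{abstract}

\noindent{\bf Keywords} Hopf bifurcation, degenerate noise, averaging principle, critical fluctuations.\\
{\bf Subjclass [2020]} 60H10, 34F05, 37H20, 60F17.

\section{Introduction}

At a Hopf bifurcation an equilibrium loses its linear damping in a plane, and a weak noise is enough to sustain an oscillation there. One would like to know the size of this oscillation and its law. For the equation $\de X=b(X)\de t+\sqrt\epsilon\,\sigma(X)\de B$ at a supercritical Hopf point, Aleandri and Dai Pra \cite[Theorem 2.1]{AD} rescale space by $\epsilon^{1/4}$ and time by $\epsilon^{-1/2}$. They show that the amplitude converges, on bounded time intervals, to the solution of
\begin{equation}\label{eq:AD}
\de\rho=\Big(-\rho^3+\frac{|\bar\sigma|^2}{4\rho}\Big)\de t+\frac{|\bar\sigma|}{\sqrt2}\,\de \bar B,
\end{equation}
where $\bar\sigma$ is the component of $\sigma(0)$ in the critical plane. If $\bar\sigma=0$ this limit is deterministic, and it gives neither the size nor the law of the fluctuations. This happens, for instance, when the noise drives a damped variable which is coupled nonlinearly to the oscillator.

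In this paper $\sigma$ is arbitrary. The noise may reach the critical plane through any number of nonlinear interactions, and it may be degenerate in the stable directions too. We construct three numbers $a,\beta,v$, depending on $\epsilon$ and on the bifurcation parameter, such that the squared amplitude is approximated by
\begin{equation}\label{eq:eff}
\de\bar I=(a+\beta\bar I-2\bar I^2)\,\de t+\sqrt{2a\bar I+v\bar I^2}\,\de\bar B .
\end{equation}
Theorem \ref{th:A} gives the scaling limits and contains \eqref{eq:AD} as a special case, under the same $C^4$ regularity. Theorem \ref{th:B} is quantitative, holds for exponentially long times and involves no choice of scale. Corollary \ref{cor} lists the resulting universality classes.

Averaging for fast rotations with direct forcing, including convergence uniformly in time, is treated by Huang and Kuksin \cite{HK} and by Guo, Kuksin and Liu \cite{GKL}. Baxendale \cite{Bax} treats a planar oscillator with multiplicative noise. The closest work on degenerate forcing is that of Bl\"omker, Hairer and Pavliotis \cite{BHP}; see also \cite{QLS}. For SPDEs with a simple zero eigenvalue they prove that a quadratic nonlinearity transmits noise from the stable modes, and that on times of order $\epsilon^{-1}$ this produces both an additive and a multiplicative term. The Hopf analogue of that regime is the case $r=\tau^{-1}=\epsilon$ of Theorem \ref{th:A}. Formal computations of quadratic noise effects at Hopf points are in \cite{Rob}. The competition between a multiplicative noise and a much weaker additive one is known in physics as noisy on-off intermittency, and is known there to give power laws \cite{Nak}. Freidlin and Koralov \cite{FK} study it near a given invariant surface. We are not aware of an earlier result at a Hopf point that covers every order of degeneracy.

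The proof uses perturbed test functions \cite{PSV}. The difficulty is that the relevant time can be any power of $\epsilon^{-1}$, with cancellations that are not known in advance. We expand around a stationary process, treat the linearized dynamics to all orders in $\epsilon$, and treat the remaining terms to second order only. Two polynomial test functions then identify the dynamics, uniformly over the scales.

Section \ref{sec:model} presents the model, a heuristic example and the results. Section \ref{sec:nf} defines the coefficients and the test functions. Section \ref{sec:red} reduces the system to an approximate martingale problem in dimension one, and Section \ref{sec:1d} studies the limiting equation. Section \ref{sec:proof} completes the proofs. The algebraic computations are in the Appendix.

\subsection{Notation}
We write $\delta=\sqrt\epsilon$, and $\epsilon$ is always small. The subscripts $c$ and $s$ denote critical and stable components. The constants $c,C>0$ may change from line to line. They depend on the system and on the fixed quantities in each statement, but not on $\epsilon$, on $\mu$ or on the scales $r,\tau$. An event has \emph{overwhelming probability} if its complement has probability $O(\epsilon^M)$ for every $M$. A polynomial, or a differential operator with polynomial coefficients, is said to be $O(\theta)$ if its degree is bounded and its coefficients are at most $C\theta$.

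\section{The model and main result}\label{sec:model}

Let $B$ be an $m$-dimensional Brownian motion, fix $K\ge1$, and consider in $\R^n$
\begin{equation}\label{eq:SDE}
\de X=b(X,\mu)\,\de t+\sqrt\epsilon\,\sigma(X)\,\de B,\qquad |\mu|\le K\sqrt\epsilon .
\end{equation}
We make two assumptions.
\begin{itemize}
\item[\bf(H1)] $b(0,0)=0$. The matrix $A=D_xb(0,0)$ has simple eigenvalues $\pm i\lambda_0\ne0$ and $n-2$ eigenvalues with negative real part. The first Lyapunov coefficient is negative.
\item[\bf(H2)] $b$ and $\sigma$ are of class $C^q$ for an integer $q\ge4$.
\end{itemize}
Choose linear coordinates $x=(z,y)\in\mathbb C\times\R^{n-2}$ in which $A(z,y)=(i\lambda_0z,Py)$, and write $X=(Z,Y)$. By normal form theory \cite{Kuz}, after multiplying $z$ by a constant, there are $\omega\in\R$ and a polynomial $\phi=z+O(|x|^2)$ such that $b(x,0)\cdot\nabla\phi=i\lambda_0\phi-(1+i\omega)|\phi|^2\phi+O(|x|^4)$. This is the normalization in which \eqref{eq:AD} is written. The function $V_0=|\phi|^2$ satisfies
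\begin{equation}\label{eq:V0}
V_0=|z|^2+O(|x|^3),\qquad b(x,0)\cdot\nabla V_0=-2|z|^4+O(|x|^5).
\end{equation}
The initial condition may be random. It takes values in a fixed compact subset $\cK$ of the basin of attraction of $0$ for $\dot x=b(x,0)$. We modify $b$ and $\sigma$ outside a large ball so that solutions are global. By the proof of Lemma \ref{lem:conf}, this affects only an event of exponentially small probability.

\subsection{Heuristic for a 3-dimensional system}
For an integer $k\ge2$ consider
\begin{equation}\label{eq:ex}
\de Z=(iZ-|Z|^2Z+YZ+Y^k)\,\de t,\qquad \de Y=-Y\de t+\sqrt{2\epsilon}\,\de B .
\end{equation}
Here $\bar\sigma=0$ and $Y$ has size $\sqrt\epsilon$. The term $Y^k$ feeds $|Z|^2$ at a rate $a\asymp\epsilon^k$, its spectral density at the frequency of the oscillator. The term $YZ$ adds $2\int Y\de t$ to $\log|Z|^2$. Over long times this is a driftless Brownian motion with variance $v=8\epsilon$ per unit time.

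For $k=2$ these two effects and the cubic damping balance at $|Z|^2\asymp\epsilon$. For $k\ge3$ the additive forcing dominates below $\epsilon^{k-1}$, the damping dominates above $\epsilon$, and in between $\log|Z|^2$ diffuses freely. One expects $\log|Z|^2$ to spread uniformly over this range. No single rescaling of $Z$ can then describe the long time law.

\subsection{Main result}

Section \ref{sec:nf} constructs, by finite-dimensional linear algebra on the Taylor coefficients of $b$ and $\sigma$:
\begin{itemize}
\item a complex polynomial $h$ in $(y,\epsilon,\mu)$, with $h=O(|\mu|+\epsilon+|y|^2)$;
\item real polynomials $a\ge0$, $\beta$ and $\tilde v$ in $(\epsilon,\mu)$, with $a=\epsilon(|\bar\sigma|^2+O(\delta))$ and $\beta(0,0)=\tilde v(0,0)=0$.
\end{itemize}
The surface $z=h(y)$ is a polynomial approximation of the strong stable manifold, corrected for the It\^o drift. We set
\[
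I(t)=|Z(t)-h(Y(t))|^2,\qquad v=\max(\tilde v,0).
\]
For $\cc=(\bar a,\bar\beta,\bar g,\bar v)$ with $\bar a,\bar g,\bar v\ge0$, define on $[0,\infty)$ the generator
\[
\cG_\cc f=(\bar a+\bar\beta x-\bar gx^2)f'+(\bar ax+\tfrac12\bar vx^2)f'' .
\]
If $\bar I$ solves \eqref{eq:eff}, then $\bar I(\tau\,\cdot)/r$ has generator $\cG_{\cc(r,\tau)}$, where
\[
\cc(r,\tau)=(\tau a/r,\ \tau\beta,\ 2\tau r,\ \tau v).
\]

\begin{theorem}\label{th:A}
Assume {\rm(H1)} and {\rm(H2)}, and fix $\gamma,T>0$. Along a sequence $\epsilon\to0$, let $\mu,r,\tau$ satisfy
\[
r\ge\epsilon^{q/4}/K,\qquad\tau\ge\epsilon^{-\gamma},\qquad\cc(r,\tau)\to\cc\in\R^4 .
\]
Let $(\log\epsilon)^2\le s\le e^{c/\epsilon}$, with $c$ small enough, and suppose that $I(s)/r$ converges in law. Then $(I(s+\tau t)/r)_{t\in[0,T]}$ converges weakly in $C([0,T])$ to the diffusion with generator $\cG_\cc$.

If $|X(0)|+\sqrt\epsilon\le K\sqrt r$, the same holds with $s=0$. If in addition $\mu=o(\sqrt r)$, then for $s=0$ one may replace $I$ by $|Z|^2$.
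\end{theorem}

Take $q=4$, $\mu=0$ and $r=\tau^{-1}=\sqrt\epsilon$. Then $\cc=(|\bar\sigma|^2,0,2,0)$, and the square root of the limit solves \eqref{eq:AD}. This is the theorem of \cite{AD}, with the initial point $0$ now allowed. If $\bar\sigma=0$, then $a=O(\epsilon^2)$ and the theorem applies with $r=\tau^{-1}=\epsilon$, still for $q=4$. For smooth coefficients $q$ is arbitrary, so every polynomial scale is covered.

For $a>0$, equation \eqref{eq:eff} has the invariant law $\pi=\pi_{a,\beta,v}$ with density
\begin{equation}\label{eq:pi}
\pi(x)\propto\exp\int_0^x\frac{\beta-v-2u}{a+vu/2}\,\de u .
\end{equation}
Put
\[
\tau_*=(\sqrt a+|\beta|+v)^{-1},\qquad L=1+\log\frac1{a\tau_*^2}\ge1 .
\]
Let $\mathcal B$ be the set of functions $f:[0,\infty)\to[0,1]$ with $|f(x)-f(x')|\le|\log x-\log x'|$ for $x,x'>0$. Define $\mathsf d(\nu,\nu')=\sup_{f\in\mathcal B}|\nu(f)-\nu'(f)|$. This distance is invariant under dilations, so it controls weak convergence on all scales at once.

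\begin{theorem}\label{th:B}
Assume {\rm(H1)} and {\rm(H2)}. There are $c,C>0$ such that, whenever
\begin{equation}\label{eq:fin}
a>0\quad\text{and}\quad a\tau_*\ge\epsilon^{q/4}/K,
\end{equation}
we have, for every initial condition in $\cK$ and all $0\le t\le e^{c/\epsilon}$,
\begin{equation}\label{eq:B}
\mathsf d(\Law I(t),\pi)\le C\epsilon^c+C\exp\Big(-\frac{ct}{\tau_*L^2}\Big).
\end{equation}
Moreover, if $\bar I$ solves \eqref{eq:eff} from time $\tau_*$ with initial law $\Law I(\tau_*)$, then $\mathsf d(\Law I(t),\Law\bar I(t))\le C\epsilon^c$ for all $2\tau_*\le t\le e^{c/\epsilon}$.
\end{theorem}

We do not optimize the exponent $c$. Condition \eqref{eq:fin} says that the noise reaches the oscillator at a finite order. It follows from much less than H\"ormander's condition. Let $\sigma_1,\dots,\sigma_m$ be the columns of $\sigma$, counted as brackets of length one.

\begin{proposition}\label{prop:br}
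Let $b$ and $\sigma$ be $C^\infty$ and satisfy {\rm(H1)}. Suppose that some iterated Lie bracket of $b(\cdot,0),\sigma_1,\dots,\sigma_m$ has a nonzero critical component at $0$, and that noise fields occur $j$ times in it. Then, for $q\ge4j$, we have $a\ge c\epsilon^j$ and \eqref{eq:fin} holds.

If there is no such bracket, $b$ is analytic and $\sigma$ is constant, then for $\mu=0$ the solution started at $0$ stays on the strong stable manifold until it leaves a fixed neighbourhood of $0$.
\end{proposition}

Thus, for analytic systems with additive noise at $\mu=0$, either Theorem \ref{th:B} applies or the noise does not excite the oscillation from rest at all.

\begin{corollary}\label{cor}
Assume {\rm(H1)} and {\rm(H2)}. Let $\mu=0$ and $a\sim a_0\epsilon^k$ with $a_0>0$. Define $l\le k/2$ by $\tau_*\asymp\epsilon^{-l}$, and suppose $q\ge4(k-l)$. Put
\[
(\beta_0,v_0)=\lim_{\epsilon\to0}\epsilon^{-l}(\beta,v),\qquad\Lambda=\beta_0-v_0/2 .
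\]
Let $t\le e^{c/\epsilon}$ and $t/(\tau_*L^2)\to\infty$. Then the following limits in law hold.
\begin{enumerate}[\rm(i)]
\item If $l=k/2$, then $\epsilon^{-l}I(t)$ converges to $\pi_{a_0,\beta_0,v_0}$.
\item If $l<k/2$ and $\Lambda>0$, then $\epsilon^{-l}I(t)$ converges to the Gamma law with shape $2\Lambda/v_0$ and rate $4/v_0$. For $v_0=0$ the limit is the constant $\Lambda/2$.
\item If $l<k/2$ and $\Lambda<0$, then $\PP(I(t)>\epsilon^{k-l}x)\to(1+\frac{v_0x}{2a_0})^{2\Lambda/v_0}$. For $v_0=0$ the limit is $e^{\Lambda x/a_0}$.
\item If $l<k/2$ and $\Lambda=0$, then $\log I(t)/\log\epsilon$ converges to the uniform law on $[l,k-l]$.
\end{enumerate}
\end{corollary}

In cases (i)--(iii), Theorem \ref{th:A} with $\tau=\epsilon^{-l}$ upgrades these limits to convergence of processes. All four cases occur in dimension $3$; see Section \ref{sec:ex}. The regime of \cite{AD} with $\bar\sigma\neq0$ is case (i) with $k=1$.

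For \eqref{eq:ex} with $k=2$ and $X(0)=0$, the process $|Z(t/\epsilon)|^2/\epsilon$ converges to the diffusion with $\cc=(\frac85,4,2,8)$. For $k\ge3$ we are in case (iv), and $\log|Z(t)|/\log\epsilon$ is asymptotically uniform on $[\frac12,\frac{k-1}2]$.

The proofs have three steps. We first construct two test functions, then deduce an approximate martingale problem on each scale, and finally join the scales by a contraction property of \eqref{eq:eff}.

\section{Normal form of the rescaled process}\label{sec:nf}

Let $\mathcal A$ be the generator of \eqref{eq:SDE}. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:h}
There is a unique complex polynomial $h(y,\delta,\mu)$ of degree less than $q$, without constant term, such that $\zeta=z-h$ satisfies $\mathcal A\zeta=O(|(y,\delta,\mu)|^q)$ on $\{\zeta=0\}$. It is even in $\delta$, and $h=O(|\mu|+\epsilon+|y|^2)$.
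\end{lemma}

In the coordinates $(\zeta,y)$, equation \eqref{eq:SDE} has a drift $\tilde b$ and a dispersion matrix $\delta\tilde\sigma$. The functions $\tilde b$ and $\tilde\sigma$ are $C^q$ in $(\zeta,y,\delta,\mu)$ and even in $\delta$. Let $\hat b$ and $\hat\sigma$ be their Taylor polynomials of degree $q-1$. By Lemma \ref{lem:h}, $\hat b_c(0,y)=0$.

We now expand the motion along $\{\zeta=0\}$. Introduce variables $w=(w_{ij})_{1\le i+j<q}$, where $w_{ij}\in\R^{n-2}$ has weight $i+j$, and put $y^0(w)=\sum\delta^i\mu^jw_{ij}$. Let $Pw_{ij}+f_{ij}(w)$ and $G_{ij}(w)$ be the coefficients of $\delta^i\mu^j$ in $\hat b_s(0,y^0(w))$ and in $\delta\hat\sigma_s(0,y^0(w))$. Extend $B$ to negative times and consider
\begin{equation}\label{eq:W}
\de W_{ij}=(PW_{ij}+f_{ij}(W))\,\de t+G_{ij}(W)\,\de B .
\end{equation}
This system does not depend on $\epsilon$ or $\mu$. Let $\cD$ be its generator and $G$ its dispersion matrix.

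\begin{lemma}\label{lem:W}
System \eqref{eq:W} has a unique adapted stationary solution, and $\sup_{[0,1]}|W|$ has moments of all orders. The operator $\cD$ preserves the polynomials of weighted degree at most $d$, for every $d$. On this space $0$ is an algebraically simple eigenvalue, and all other eigenvalues have negative real part.
\end{lemma}

Let $(\cF_t)$ be the underlying filtration; $X(0)$ and $W(0)$ are $\cF_0$-measurable. Put
\[
\eta=Y-y^0(W),\qquad\xi=(\zeta,\eta).
\]
For $j=1,2,3$ let $b_j(w,\xi)$ and $s_j(w,\xi)$ be the parts of degree $j$ in $\xi$ of $\hat b(\zeta,y^0+\eta)$ and of $\delta\hat\sigma(\zeta,y^0+\eta)$. Let $s_0(w)=(\delta\hat\sigma_c(0,y^0),0)$. Subtracting the equation for $y^0(W)$ and using Taylor's formula, we get
\begin{equation}\label{eq:xi}
\de\xi=(b_1+b_2+b_3+R)\,\de t+(s_0+s_1+s_2+s_3+R')\,\de B .
\end{equation}
As long as $\xi$ and $y^0(W)$ are bounded,
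\begin{equation}\label{eq:R}
|R|\le C|\xi|^4+C\delta^q(1+|W|)^C,\qquad|R'|\le C\delta|\xi|^4+C\delta^q(1+|W|)^C .
\end{equation}
As polynomials in $(w,\xi)$, we have $s_j=O(\delta)$ and $b_j=b_j^0+O(\delta)$. Here the $b_j^0(\xi)$ are the Taylor terms of $\tilde b$ at $\delta=\mu=0$, and $b_1^0=A\xi$.

\paragraph{The coefficient $a$.} Define
\[
a=\E|s_0(W(0))|^2,
\]
with the Hilbert--Schmidt norm. The entries of $s_0$ lie in a fixed finite-dimensional space of polynomials in $w$. Project them onto a fixed complement of the subspace of polynomials that vanish almost surely at $W(0)$. This does not change the process $s_0(W)$, and on the complement all norms are equivalent. We may therefore assume that
\begin{equation}\label{eq:s0}
s_0=O(\sqrt a)\quad\text{as a polynomial in }w .
\end{equation}
This is the reason why no controllability assumption is needed.

\paragraph{The coefficients $\beta$ and $\tilde v$.} The generator of $W$ together with the linear part of \eqref{eq:xi} is
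\[
\cM=\cD+b_1\cdot\nabla_\xi+s_1G\tr\!:\nabla_\xi\nabla_w+\tfrac12s_1s_1\tr\!:\nabla_\xi^2 .
\]
It preserves the degree in $\xi$, and $\cM=\cM_0+O(\delta)$ with $\cM_0=\cD+A\xi\cdot\nabla_\xi$. For a polynomial $F(w,\zeta,\eta)$ put
\[
\Pi F=\frac1{2\pi}\int_0^{2\pi}\E F(W(0),e^{i\varphi}\zeta,0)\,\de\varphi .
\]
Then $\Pi\cM_0=0$. Consider the polynomials of bounded weighted degree in $w$ which are homogeneous of degree $d$ in $\xi$. On this space each eigenvalue of $\cM_0$ is the sum of an eigenvalue of $\cD$ and of $d$ eigenvalues of $A$. By Lemma \ref{lem:W}, $0$ is not an eigenvalue for odd $d$. For $d=2p$ it is algebraically simple, with eigenfunction $|\zeta|^{2p}$. Hence $\cM_0$ is invertible on $\ker\Pi$, which contains all polynomials odd in $\xi$.

Solving order by order in $(\delta,\mu)$ up to degree $q-1$, we obtain for $p=1,2$ unique polynomials $\beta_p(\delta,\mu)$ and $\Phi_p$, the latter homogeneous of degree $2p$ in $\xi$, such that
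\begin{equation}\label{eq:Phi}
\cM\Phi_p=\beta_p\Phi_p+O(\delta^q),\qquad\Phi_p=|\zeta|^{2p}+O(\delta),\qquad\Pi\Phi_p=|\zeta|^{2p}.
\end{equation}
At each order, $\Pi$ determines the new coefficient of $\beta_p$, and $\cM_0^{-1}$ then determines that of $\Phi_p$. The $\beta_p$ are formal moment Lyapunov exponents, in the sense of \cite{Arn}. Define
\[
\beta=\beta_1,\qquad\tilde v=\beta_2-2\beta_1 .
\]
The substitution $\delta\mapsto-\delta$, $w_{ij}\mapsto(-1)^iw_{ij}$ amounts to changing the sign of $B$. It preserves $\cM$, $\Pi$ and $a$. So $a,\beta,\tilde v$ are polynomials in $(\epsilon,\mu)$, with the properties stated in Section \ref{sec:model}.

\paragraph{Rescaling.} Given $\gamma>0$, we call $(r,\tau)$ \emph{admissible} if, for a fixed constant $C$,
\begin{equation}\label{eq:adm}
r\ge\epsilon^{3q/10},\qquad\tau\ge\epsilon^{-\gamma},\qquad\tau\,(a/r+r+|\beta|+|\tilde v|)\le C .
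\end{equation}
Put $\theta=\tau^{-1/2}$ and $u=\xi/\sqrt r$. Let $\cL$ be the generator of $(W,u)$ obtained from \eqref{eq:W} and \eqref{eq:xi} by dropping $R$ and $R'$. Let $\tilde\cG$ be $\cG_{\cc(r,\tau)}$ with $\tilde v$ in place of $v$.

\begin{proposition}\label{prop:F}
For admissible $(r,\tau)$ and $p=1,2$ there are polynomials $F_p(w,u)$ such that
\[
F_p=|u_c|^{2p}+O(\theta+\delta),\qquad\tau\cL F_p=(\tilde\cG x^p)(|u_c|^2)+O(\theta+\delta+\tau\delta^q).
\]
\end{proposition}

\begin{proof}
Regard $b_j,s_j,\Phi_p,\cM$ as functions of $u$, or as operators in $u$. By \eqref{eq:s0} and \eqref{eq:adm}, both $\sqrt r$ and $s'=r^{-1/2}s_0+r^{1/2}s_2$ are $O(\theta)$, while $\sqrt a$ and $\beta_p$ are $O(\theta^2)$. Therefore $\cL=\cM+\cL_1+\cL_2+O(\delta\theta^2)$, where
\begin{align*}
\cL_1&=\sqrt r\,b_2\cdot\nabla_u+s'G\tr\!:\nabla_u\nabla_w+s's_1\tr\!:\nabla_u^2=O(\theta),\\
\cL_2&=r\,b_3^0\cdot\nabla_u+\tfrac1{2r}s_0s_0\tr\!:\nabla_u^2=O(\theta^2).
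\end{align*}
The polynomial $\cL_1\Phi_p$ is odd in $u$. So we can define
\begin{align*}
\Psi_p&=-\sum_{j=0}^{q-1}\big(\cM_0^{-1}(\cM_0-\cM)\big)^j\cM_0^{-1}\cL_1\Phi_p=O(\theta),\\
\chi_p&=-\cM_0^{-1}(1-\Pi)(\cL_1\Psi_p+\cL_2\Phi_p)=O(\theta^2).
\end{align*}
Then $\cM\Psi_p=-\cL_1\Phi_p+O(\delta^q)$. With $F_p=\Phi_p+\Psi_p+\chi_p$, equation \eqref{eq:Phi} gives
\begin{equation}\label{eq:LF}
\cL F_p=\beta_p|u_c|^{2p}+\Pi(\cL_1\Psi_p+\cL_2\Phi_p)+O(\theta^3+\delta\theta^2+\delta^q).
\end{equation}

It remains to compute the projection up to $O(\delta\theta^2)$. Since $\nabla_w\Phi_p$ and $s_1$ are $O(\delta)$, we have $\Psi_p=\sqrt r\,\psi_p(u)+O(\delta\theta)$. Here $\psi_p$ is the odd solution of
\[
Au\cdot\nabla\psi_p=-b_2^0\cdot\nabla|u_c|^{2p},
\]
so that $\psi_2=2|u_c|^2\psi_1$. As $\psi_p$ does not depend on $w$, it follows that $\cL_1\Psi_p=r\,b_2^0\cdot\nabla\psi_p+O(\delta\theta^2)$.

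At $\delta=\mu=0$ the change of variables $(z,y)\mapsto(\zeta,y)$ is tangent to the identity, so \eqref{eq:V0} also holds in the new variables. Its terms of degree $3$ show that $\psi_1$ is the cubic part of $V_0$. Applying $\Pi$ to its terms of degree $4$ gives the case $p=1$ of
\[
\Pi\big(b_2^0\cdot\nabla\psi_p+b_3^0\cdot\nabla|u_c|^{2p}\big)=-2p|u_c|^{2p+2}.
\]
The case $p=2$ follows, because $b_2^0\cdot\nabla\psi_2=2|u_c|^2\,b_2^0\cdot\nabla\psi_1-\cM_0(\psi_1^2)$. Finally, averaging the Hessian of a radial function over the angle gives
\[
\Pi\big(\tfrac1{2r}s_0s_0\tr\!:\nabla^2|u_c|^{2p}\big)=\tfrac a{4r}\Delta|u_c|^{2p}=p^2\tfrac ar|u_c|^{2p-2}.
\]
With $x=|u_c|^2$, the main term of \eqref{eq:LF} is thus $p^2(a/r)x^{p-1}+\beta_px^p-2prx^{p+1}$. This equals $\tau^{-1}\tilde\cG x^p$ for $p=1,2$.
\end{proof}

\section{Reduction principle}\label{sec:red}

We first confine the process near the origin. The neighbourhood is then fixed for the rest of the paper.

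\begin{lemma}\label{lem:conf}
For every small $\varrho>0$ there are $T_0,\varrho',c>0$ such that
\[
\PP\big(|X(t)|\le\varrho\text{ for }T_0\le t\le e^{c/\epsilon}\big)\ge1-e^{-c/\epsilon}.
\]
One can take $T_0=0$ if $|X(0)|\le\varrho'$. Moreover, $\PP(I(t)>\epsilon^{1/4})\le C\epsilon^{1/12}$ for $\epsilon^{-1/3}\le t\le e^{c/\epsilon}$.
\end{lemma}

\begin{proof}
Let $P\tr Q+QP=-\mathrm{Id}$, and put $V=V_0+\alpha\,y\tr Qy$ with $\alpha>0$ small. By \eqref{eq:V0}, on a small ball we have $V\asymp|x|^2$ and
\[
\mathcal AV\le-c|x|^4+C\delta|x|+C\epsilon\le-cV^2+C\epsilon^{2/3}.
\]
All level sets below are taken in this ball. Fix a small $\rho>0$. For $\lambda$ small, $\mathcal Ae^{\lambda V/\epsilon}$ is nonpositive on $\{\rho\le V\le2\rho\}$, and is at most $C\epsilon^{-1}e^{\lambda\rho/\epsilon}$ on $\{V\le\rho\}$. So, starting from $\{V\le\rho\}$, the level $2\rho$ is reached before time $t$ with probability at most $C(1+t/\epsilon)e^{-\lambda\rho/\epsilon}$.

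The deterministic flow maps $\cK$ into $\{V\le\rho/2\}$ at some time $T_0$. By Gronwall's lemma and the exponential martingale inequality, $X(T_0)\in\{V\le\rho\}$ except with probability $e^{-c/\epsilon}$. This proves the first two claims.

Let $\varphi(t)$ be the expectation of $V(X(t))$ on the event that $V<2\rho$ throughout $[T_0,t]$. Jensen's inequality gives $\varphi'\le-c\varphi^2+C\epsilon^{2/3}$ in integral form. Hence $\varphi(t)\le C/(t-T_0)+C\epsilon^{1/3}$. Since $I\le C(V+\epsilon)$, Markov's inequality gives the last claim.
\end{proof}

In the rest of this section $|X(0)|\le\varrho'$. The two main results are the following.

\begin{theorem}\label{th:cone}
Let $\varrho$ be small. For every $\kappa\in(0,1)$, with overwhelming probability, all $t\le\epsilon^{-q}$ satisfy
\begin{equation}\label{eq:cone}
\begin{gathered}
|W(t)|\le\epsilon^{-\kappa},\qquad|X(t)|\le\varrho,\\
|\eta(t)|\le C|\zeta(t)|+Ce^{-ct}|\eta(0)|+\epsilon^{-\kappa}(\sqrt a+\delta^q).
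\end{gathered}
\end{equation}
\end{theorem}

Let $\varsigma$ be the minimum of $\epsilon^{-q}$ and the first time at which \eqref{eq:cone} fails. Take deterministic $s$ and $\tau$, and an $\cF_s$-measurable $r$, such that $(r,\tau)$ is admissible and
\begin{equation}\label{eq:layer}
e^{-cs}|\eta(0)|\le C\epsilon^{-\kappa}\sqrt r\quad\text{on }\{\varsigma>0\}.
\end{equation}
Condition \eqref{eq:layer} holds if $s\ge\frac12(\log\epsilon)^2$, and also if $|X(0)|+\delta\le K\sqrt r$. Put
\[
U(t)=\frac{I(s+\tau t)}r,\qquad H=\epsilon^{-\kappa},\qquad S=T\wedge\inf\{t:U(t)\ge H\}\wedge\frac{(\varsigma-s)_+}\tau .
\]
For stopping times $S'\le S''\le S$ of the filtration $(\cF_{s+\tau t})$, define the defect
\begin{multline*}
\mathcal N(f)=\E\Big[f(S'',U(S''))-f(S',U(S'))\\
-\int_{S'}^{S''}(\partial_t+\cG_{\cc(r,\tau)})f(t,U(t))\,\de t\ \Big|\ \cF_{s+\tau S'}\Big].
\end{multline*}

\begin{theorem}\label{th:mp}
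There is $c_0>0$, depending only on $\gamma$, such that for all sufficiently small $\kappa$
\[
|\mathcal N(f)|\le\epsilon^{c_0}\|f\|_{C^3([0,T]\times[0,H])} .
\]
The function $f$ may be random and $\cF_s$-measurable.
\end{theorem}

\subsection{Proof of Theorem \ref{th:cone}}

The first bound follows from Lemma \ref{lem:W}, stationarity and a union bound. The second is Lemma \ref{lem:conf}. For the third, choose a norm on $\R^{n-2}$ in which $e^{Pt}$ is a contraction and $|e^P|\le\lambda<1$. Use the norm $|\xi|=|\zeta|+|\eta|$.

Stop when $|X|>\varrho$ or $|W|>\epsilon^{-\kappa'}$, where $\kappa'$ is much smaller than $\kappa$. By \eqref{eq:xi}--\eqref{eq:s0}, we then have $\de\xi=(A\xi+f)\,\de t+g\,\de B$ with
\[
|f|\le C\varrho|\xi|+e_0,\qquad|g|\le\delta^{1/2}|\xi|+e_0,\qquad e_0=\epsilon^{-\kappa/4}(\sqrt a+\delta^q).
\]
Let $e_1=\epsilon^{-\kappa/4}e_0$. On each interval $[j,j+1]$, stop also when $|\xi|\ge2(|\xi(j)|+e_1)$. By the Burkholder--Davis--Gundy inequality, conditionally on $\cF_j$, the integral $\int_j^{\cdot}e^{A(j-t)}g\,\de B$ stays below $\epsilon^{-\kappa/8}(\delta^{1/2}|\xi(j)|+e_0)$ with overwhelming probability. By a union bound this holds for all $j\le\epsilon^{-q}$ at once. For small $\varrho$, variation of constants now gives
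\begin{equation}\label{eq:step}
|\xi(j+t)-e^{At}\xi(j)|\le C\varrho|\xi(j)|+e_1,\qquad0\le t\le1,
\end{equation}
and shows that the additional stopping does not occur.

Put $\lambda'=(1+\lambda)/2$, and take $\varrho$ so small that $\lambda+C\varrho\le\lambda'\le1-C\varrho$. Since $e^{At}$ preserves $|\zeta|$,
\[
|\eta(j+1)|-|\zeta(j+1)|\le\lambda'\big(|\eta(j)|-|\zeta(j)|\big)+e_1 .
\]
Hence $|\eta(j)|\le|\zeta(j)|+\lambda'^j|\eta(0)|+Ce_1$. Inserting this in \eqref{eq:step} gives
\[
|\xi(j)|\le C\big(|\zeta(j+t)|+\lambda'^j|\eta(0)|+e_1\big).
\]
One more use of \eqref{eq:step} bounds $|\eta(j+t)|$ as claimed. \qed

\subsection{Proof of Theorem \ref{th:mp}}

\emph{STEP 1: two moments.} Let $\tilde{\mathcal N}$ be the defect for the operator $\tilde\cG$. Before time $S$, \eqref{eq:cone} and \eqref{eq:layer} give $|W|+|u|\le CH$. Apply It\^o's formula to $F_p(W,u)$; the stochastic integrals have bounded integrands. By \eqref{eq:R} and \eqref{eq:adm}, the remainders $R$ and $R'$ contribute to the drift, per unit of rescaled time, at most
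\[
CH^C\tau\,(r^{3/2}+\delta^qr^{-1/2})\le CH^C(\theta+\delta^qr^{-3/2})\le CH^C(\theta+\epsilon^{q/20}).
\]
The exponent of $H$ does not depend on $\kappa$. So, for small $\kappa$, Proposition \ref{prop:F} gives
\begin{equation}\label{eq:two}
|\tilde{\mathcal N}(x^p)|\le\epsilon^{\min(\gamma/4,\,1/10)},\qquad p=1,2 .
\end{equation}

\emph{STEP 2: the negative part of $\tilde v$ is negligible.} We claim that
\begin{equation}\label{eq:sign}
0\le v-\tilde v\le C\epsilon^{1/96}\big(\sqrt a+|\beta|+\epsilon^{3q/10}\big).
\end{equation}
Suppose $\tilde v<0$. The claim concerns only the coefficients, so we are free to choose the scales and the initial condition. Take
\[
\lambda=\epsilon^{1/48},\qquad r=\lambda^{-1/2}\sqrt a+\epsilon^{3q/10},\qquad\tau=(r+|\beta|+|\tilde v|)^{-1}.
\]
This pair is admissible with $\gamma=1/4$, and $\tau a/r\le\lambda$. Take $s=0$, $T=1$ and $\xi(0)=(\sqrt r,0)$, working on the event $\{|W(0)|\le H\}$. Let $S'=0$ and
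\[
S''=S\wedge\lambda^2\wedge\inf\{t:|U(t)-1|\ge\lambda\}.
\]
For $|x-1|\le\lambda$ we have $\tilde\cG(x-1)^2\le C\lambda-\tau|\tilde v|/4$. So \eqref{eq:two} yields
\[
0\le\E(U(S'')-1)^2\le(C\lambda-\tau|\tilde v|/4)\,\E S''+C\lambda^3 .
\]
The right side is at most $C\lambda^3$. Hence $|U(S'')-1|=\lambda$ has probability at most $C\lambda$, and $\E S''\ge\lambda^2/2$. The same display then gives $\tau|\tilde v|\le C\lambda$, which implies \eqref{eq:sign}.

Note that $\sqrt a\le a/r+r$ for every $r$. So \eqref{eq:sign} has two consequences. First, \emph{one may replace $|\tilde v|$ by $v$ in the definition of admissibility}. Second, $\tau(v-\tilde v)\le C\epsilon^{1/96}$ for every admissible pair. For small $\kappa$, \eqref{eq:two} therefore gives
\begin{equation}\label{eq:two2}
|\mathcal N(x^p)|\le\epsilon^{4c_0},\qquad p=1,2,
\end{equation}
with $c_0>0$ depending only on $\gamma$.

\emph{STEP 3: general test functions.} Now put $\lambda=\epsilon^{4c_0/3}$, $S_0=S'$ and
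\[
S_{j+1}=S''\wedge(S_j+\lambda^2)\wedge\inf\{t>S_j:|U(t)-U(S_j)|=\lambda\}.
\]
Let $N$ be the number of steps needed to reach $S''$. All expectations in this step are conditional on $\cF_{s+\tau S'}$.

Each step but the last satisfies $(\Delta U)^2+\Delta S\ge\lambda^2$. Apply \eqref{eq:two2} to $(x-U(S_j))^2$ on each of the first $N\wedge J$ steps and sum. This gives
\[
\lambda^2\big(\E[N\wedge J]-1\big)\le CH^2+CH\lambda^3\,\E[N\wedge J].
\]
For small $\kappa$ we have $CH\lambda\le1/2$, and so $\E N\le CH^2\lambda^{-2}$.

On step $j$, replace $f$ by its Taylor polynomial at $(S_j,U(S_j))$, keeping only the terms in $1$, $\Delta t$, $\Delta x$ and $(\Delta x)^2$. This changes $f$ by at most $C\lambda^3\|f\|_{C^3}$. It changes $(\partial_t+\cG_{\cc(r,\tau)})f$ by at most $CH^2\lambda\|f\|_{C^3}$, during a time at most $\lambda^2$. By \eqref{eq:two2}, the defect of the Taylor polynomial is at most $CH\lambda^3\|f\|_{C^3}$. Summing over the steps gives $|\mathcal N(f)|\le CH^4\lambda\|f\|_{C^3}$. This proves the theorem for small $\kappa$. \qed

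\section{The 1-dimensional equation}\label{sec:1d}

The equation with generator $\cG_\cc$ has pathwise uniqueness by the Yamada--Watanabe criterion \cite{YW}: its drift is locally Lipschitz and its dispersion is locally $\frac12$-H\"older. A global solution is $\bar U=|\Xi|^2$, where $\Xi\in\R^2$ solves
\begin{equation}\label{eq:Xi}
\de\Xi=\Big(\frac{\bar\beta}2-\frac{\bar v}8-\frac{\bar g}2|\Xi|^2\Big)\Xi\,\de t+\sqrt{\bar a/2}\,\de B'+\frac{\sqrt{\bar v}}2\,\Xi\,\de B''.
\end{equation}
Here $B'$ and $B''$ are independent Brownian motions of dimensions $2$ and $1$. So the martingale problem for $\cG_\cc$ is well posed. Let $\cP^\cc_t$ be its semigroup, and let $\cP_t$ be the semigroup of \eqref{eq:eff}.

\begin{lemma}\label{lem:reg}
The following hold uniformly for $\cc$ in a bounded set.
\begin{enumerate}[\rm(a)]
\item For $H\ge1$, the $C^3([0,1]\times[0,H])$ norm of $(t,x)\mapsto\cP_t^\cc f(x)$ is at most $CH^C\|f\|_{C^{12}}$.
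\item If $\bar a>0$ and $\bar U(0)+\bar a=1$, then $\PP(\bar U(1)\le\lambda)\le C\sqrt\lambda$ for $0<\lambda\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In \eqref{eq:Xi} the noise is affine, the drift is polynomial, and the Jacobian of the drift is bounded above as a quadratic form. Apply It\^o's formula and Gronwall's lemma successively to the variational equations. This shows that, for $t\le1$, the process $\Xi$ and its derivatives in the initial point have moments bounded polynomially in $|\Xi(0)|$.

So the even function $g(\rho)=\cP_t^\cc f(\rho^2)$ has twelve derivatives bounded by $C(1+|\rho|)^C\|f\|_{C^{12}}$. Following Whitney \cite{Wh}, iterate the identity $(\cP_t^\cc f)'(\rho^2)=\frac12\int_0^1g''(u\rho)\,\de u$. This bounds six derivatives in $x$. The backward equation then bounds the time derivatives.

(b) The function $\varphi(x)=(x+\bar a)^{-1}$ satisfies $\cG_\cc\varphi\le C\varphi+C$. So the probability is at most $C(\lambda+\bar a)$, which suffices if $\bar a\le\sqrt\lambda$.

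On the disc of radius $2$, the generator of $\Xi/\sqrt{\bar a}$ is uniformly elliptic with uniformly smooth coefficients. The interior $L^1$--$L^\infty$ estimate for the forward equation bounds its density at time $1$ by $C$ on the unit disc. So for $\bar a>\sqrt\lambda$ the probability is at most $C\lambda/\bar a\le C\sqrt\lambda$.
\end{proof}

The next property makes errors add up instead of growing exponentially.

\begin{lemma}\label{lem:contr}
If $a>0$, then $\cP_t\mathcal B\subset\mathcal B$ for all $t$.
\end{lemma}

\begin{proof}
The scale density is of order $1/x$ near $0$, so $0$ is not reached from positive initial values. Two solutions $\bar I\ge\bar I'>0$ driven by the same noise stay ordered, by pathwise uniqueness. The drift of $\log\bar I$ is $\beta-v/2-2\bar I$, which is decreasing in $\bar I$. Hence $\log\bar I-\log\bar I'$ is a nonnegative local supermartingale, and its expectation does not increase.
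\end{proof}

\begin{proposition}\label{prop:mix}
There are absolute constants $c,C>0$ such that, if $a>0$,
\[
\sup_x\|\cP_t(x,\cdot)-\pi\|_{\rm TV}\le C\exp\big(-ct/(\tau_*L^2)\big).
\]
\end{proposition}

\begin{proof}
Rescale with $r=a\tau_*$ and $\tau=\tau_*$. The coefficients become $(1,\bar\beta,\bar g,\bar v)$, with
\[
|\bar\beta|+\bar v+\sqrt{\bar g/2}=1,\qquad L=1+\log(2/\bar g).
\]
Write $\mathsf b=1+\bar\beta x-\bar gx^2$ and $D=x+\bar vx^2/2$. The rescaled density satisfies $(D\pi)'=\mathsf b\pi$. Let $F$ be its distribution function, and put $\Gamma=\min(F,1-F)/(D\pi)$. We first show that
\begin{equation}\label{eq:J}
J:=\int_0^\infty\Gamma\,\de x\le CL^2 .
\end{equation}

Put $x_0=20$ and $x_1=40/\bar g$. On $[0,x_0]$ we have $|\pi'/\pi|\le C$, so $F\le Cx\pi$ and $\Gamma\le C$. On $[x_1,\infty)$ we have $\mathsf b\le-\bar gx^2/2$, so
\[
D\pi(x)=-\int_x^\infty\mathsf b\pi\ge\tfrac12\bar gx^2(1-F(x)).
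\]
Both ranges therefore contribute $O(1)$ to $J$. We also get $1-F(x_1)\le Cx_1\pi(x_1)$.

The derivative of $x\pi(x)$ has the sign of $1+(\bar\beta-\bar v/2)x-\bar gx^2$, so $x\pi(x)$ is unimodal. Integrate $\pi$ from $x\in[x_0,x_1]$ in the direction away from the mode, and use the bounds at $x_0$ and $x_1$. This gives $\min(F,1-F)\le CLx\pi$, that is,
\begin{equation}\label{eq:Gam}
\Gamma\le\frac{CL}{1+\bar vx/2}\quad\text{on }[x_0,x_1].
\end{equation}
There are now three cases.
\begin{itemize}
\item If $\bar v\ge1/10$, then \eqref{eq:Gam} gives \eqref{eq:J}.
\item If $\bar\beta-\bar v\ge1/10$, put $x_*=(\bar\beta-\bar v)/\bar g$. Then $\pi'/\pi=\bar g(x_*-x)/(1+\bar vx/2)$ is decreasing. So $\min(F,1-F)\le\pi^2/|\pi'|$, and
\[
\Gamma\le\frac1{\bar gx|x-x_*|}\le\frac{10}x+\frac{10}{|x-x_*|}.
\]
Use this for $|x-x_*|\ge1$, and \eqref{eq:Gam} otherwise.
\item In the remaining case, either $\bar\beta\le-1/5$, or $|\bar\beta|<1/5$ and $\bar g\ge1/2$. Then $\mathsf b\le-x/10$ for $x\ge x_0$, and so $\Gamma\le10/x$ there.
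\end{itemize}
This proves \eqref{eq:J}.

The mean time to reach $x'$ from $x$ is $\int_x^{x'}F/(D\pi)$ if $x<x'$, and $\int_{x'}^x(1-F)/(D\pi)$ if $x>x'$. So, from any starting point, the process visits both quantiles of $\pi$ of orders $1/8$ and $7/8$ within mean time $14J$. With probability at least $3/4$, an independent stationary copy lies above it at the visit to the lower quantile and below it at the visit to the upper one. The two paths therefore meet before time $168J$ with probability at least $2/3$.

Thus $\sup_x\|\cP_{168J}(x,\cdot)-\pi\|_{\rm TV}\le1/3$. Hence $\cP_{168J}$ contracts total variation distances by the factor $2/3$, and the claim follows by iteration.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Apply Theorem \ref{th:mp} with $f=x$, and use Gronwall's lemma. For small $\kappa$ and every stopping time $S'\le S$ we get
\begin{equation}\label{eq:mean}
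\E[U(S')\mid\cF_s]\le C(1+U(0)).
\end{equation}

\subsection{Proof of Theorem \ref{th:A}}

By Lemma \ref{lem:conf} and the Markov property, we may assume that $|X(0)|\le\varrho'$, and that $s=\frac12(\log\epsilon)^2$ in the first case and $s=0$ in the second. Then \eqref{eq:layer} holds. The pair $(r,\tau)$ is admissible by Step 2 of the proof of Theorem \ref{th:mp}.

Since $U(0)$ is tight, \eqref{eq:mean} and Theorem \ref{th:cone} show that $\PP(S<T)\to0$ and that $\sup_{[0,T]}U$ is tight. Stop $U$ also at a fixed level $M$. For stopping times with $S'\le S''\le S'+\lambda$, \eqref{eq:two2} gives
\[
\E(U(S'')-U(S'))^2\le C_M(\lambda+\epsilon^{4c_0}).
\]
By Aldous' criterion \cite{Ald}, the continuous processes $U$ are tight in $C([0,T])$. By Theorem \ref{th:mp} with $f\in C_c^\infty([0,\infty))$, every limit point solves the martingale problem for $\cG_\cc$. This problem is well posed, which proves the convergence.

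Under the last assumptions of the theorem, \eqref{eq:cone} gives $|Y|\le CH\sqrt r$ up to time $S$. Since $r\le C\epsilon^\gamma$, we get $|h(Y)|\le C(|\mu|+H^2r)=o(\sqrt r)$ for small $\kappa$. So $I$ may be replaced by $|Z|^2$. \qed

\subsection{Proof of Theorem \ref{th:B}}

We have $\tau_*\ge c\epsilon^{-1/2}$ and $1/\tau_*\ge a\tau_*\ge\epsilon^{q/4}/K$. In particular $L\le C|\log\epsilon|$. Put $t_*=\tau_*(\log\epsilon)^4$. In Steps 1--3 we assume $|X(0)|\le\varrho'$, consider only times in $[\tau_*/4,2t_*]$, and take $\gamma=1/5$ and $T=1$.

\emph{STEP 1: one unit of rescaled time.} Let $E\in\cF_s$ be an event on which $(r,\tau)$ is admissible and $U(0)\le1$. Let $f:[0,\infty)\to[0,1]$ be $1$-Lipschitz and $\cF_s$-measurable. We claim that, for a fixed $c_1>0$,
\begin{equation}\label{eq:one}
\Big|\E\big[\big(f(U(1))-\cP_1^{\cc(r,\tau)}f(U(0))\big)1_E\big]\Big|\le C\epsilon^{c_1}.
\end{equation}
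Let $f_H$ be a mollification of $f$ at scale $1/H$. Apply Theorem \ref{th:mp} on $[0,S]$ to the function $\cP_{1-t}^{\cc(r,\tau)}f_H(x)$. By Lemma \ref{lem:reg}(a), the defect is at most $CH^C\epsilon^{c_0}$. The mollification costs $C/H$. By \eqref{eq:mean} and Theorem \ref{th:cone}, so does the event $\{S<1\}$. Choosing $\kappa$ small proves \eqref{eq:one}.

\emph{STEP 2: descent to the critical scale.} Let $M=\epsilon^{-\alpha}/\tau_*$, with $\alpha\in(0,1/8)$ to be chosen. We claim that
\begin{equation}\label{eq:desc}
\PP(I(t)>M)\le C\epsilon^{c_2},\qquad\tau_*/2\le t\le2t_*,
\end{equation}
where $c_2>0$ does not depend on $\alpha$.

Put $M_j=2^jM$, and let $j_*$ be the first index with $M_{j_*}\ge\epsilon^{1/4}$. For $1\le j\le j_*$ the pair $(r,\tau)=(M_j,1/M_j)$ is admissible. It has $\bar g=2$, and its other three coefficients are at most $\epsilon^\alpha$ in absolute value. The solution of $\dot x=-2x^2$ with $x(0)\le1$ has $x(1)\le1/3$. By the exponential martingale inequality, the corresponding diffusion started in $[0,1]$ is below $2/5$ at time $1$ with overwhelming probability. So \eqref{eq:one} gives
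\[
\PP\big(I(s)\le M_j,\ I(s+1/M_j)>M_{j-1}\big)\le C\epsilon^{c_1}.
\]
There are $O(|\log\epsilon|)$ such steps, of total duration at most $1/M=o(\tau_*)$. Arrange them so that the last one ends at time $t$. At the start of the first one, $I\le M_{j_*}$ except with probability $C\epsilon^{1/12}$, by Lemma \ref{lem:conf}. This proves \eqref{eq:desc}.

\emph{STEP 3: joining the scales.} Let $t_0\ge\tau_*/2$ and $t_0+\tau_*\le t\le2t_*$. Divide $[t_0,t]$ into $N\le2Mt_*$ intervals $[t_j,t_{j+1}]$ of equal length $\tau\in[1/M,2/M]$. For $f\in\mathcal B$ put $f_j=\cP_{t-t_j}f$. By Lemma \ref{lem:contr}, $f_j\in\mathcal B$. We have
\begin{equation}\label{eq:tel}
\E f(I(t))-\E\,\cP_{t-t_0}f(I(t_0))=\sum_{j<N}\E\big[f_{j+1}(I(t_{j+1}))-\cP_\tau f_{j+1}(I(t_j))\big].
\end{equation}
In the $j$-th term take $s=t_j$, $E=\{I(t_j)\le M\}$ and the random scale
\[
r=I(t_j)+a\tau .
\]
On $E$ the pair $(r,\tau)$ is admissible, because $r\ge\epsilon^\alpha a\tau_*\ge\epsilon^{3q/10}$ and $\tau r\le2+4a/M^2\le C$. Moreover $U(0)+\tau a/r=1$, so Lemma \ref{lem:reg}(b) applies.

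The function $x\mapsto f_{j+1}(r(x\vee\lambda))$ is $\lambda^{-1}$-Lipschitz. It differs from $f_{j+1}(rx)$ by at most $(2-x/\lambda)_+\wedge1$, which is also $\lambda^{-1}$-Lipschitz. By \eqref{eq:one}, Lemma \ref{lem:reg}(b) and \eqref{eq:desc}, each term of \eqref{eq:tel} is therefore at most
\[
C\big(\epsilon^{c_1}/\lambda+\sqrt\lambda+\epsilon^{c_2}\big)
\]
in absolute value. Take $\lambda=\epsilon^{2c_1/3}$ and $\alpha<\min(c_1/3,c_2)$. Since $N\le2\epsilon^{-\alpha}(\log\epsilon)^4$, we obtain
\begin{equation}\label{eq:unif}
\mathsf d\big(\Law I(t),(\Law I(t_0))\cP_{t-t_0}\big)\le C\epsilon^c .
\end{equation}

\emph{STEP 4: conclusion.} For an initial condition in $\cK$, shift time by the constant $T_0$ of Lemma \ref{lem:conf}. Then \eqref{eq:unif} is the second assertion of the theorem for $2\tau_*\le t\le2t_*$. With Proposition \ref{prop:mix} it gives \eqref{eq:B} in the same range. For $t\le2\tau_*$, \eqref{eq:B} is trivial.

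For $2t_*<t\le e^{c/\epsilon}$, use Lemma \ref{lem:conf} and restart the process at time $t-t_*$. Since $t_*/(\tau_*L^2)\ge c(\log\epsilon)^2$, the law of $I(t)$ is within $C\epsilon^c$ of $\pi$. By Proposition \ref{prop:mix}, so is the law of $\bar I(t)$. Both assertions follow. \qed

\subsection{Proof of Corollary \ref{cor}}

Since $a\tau_*\asymp\epsilon^{k-l}$, Theorem \ref{th:B} applies with a suitable $K$. It remains to find the limits of $\pi$. In cases (i) and (iii), rescale \eqref{eq:pi} by $\epsilon^{k-l}$. The integrand converges to
\[
\frac{\beta_0-v_0-2u}{a_0+v_0u/2}\quad\text{in case (i)},\qquad\frac{\Lambda-v_0/2}{a_0+v_0u/2}\quad\text{in case (iii)}.
\]
The unnormalized densities are bounded by $C(1+x)^{-1-c}$, so dominated convergence applies.

For $v>0$, formula \eqref{eq:pi} reads
\[
\pi(x)\propto(x+2a/v)^{\nu-1}e^{-4x/v},\qquad\nu=\frac{2\beta-v}v+\frac{8a}{v^2}.
\]
If $l<k/2$ and $v_0>0$, then $\nu\to2\Lambda/v_0$. This gives (ii) when $v_0>0$.

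In case (iv), $l$ is an integer and $v_0>0$. Since the coefficients are polynomials in $\epsilon$, we have $\nu=O(\epsilon)$. The unnormalized density of $\log x$ is then bounded and tends to $1$ for $\epsilon^{k-l}\ll x\ll\epsilon^l$. Its mass outside $\epsilon^{k-l}\le x\le\epsilon^l$ is bounded. This gives (iv).

Finally, consider (ii) with $v_0=0$. Let $(\bar a,\bar\beta,2,\bar v)=\cc(\epsilon^l,\epsilon^{-l})$, and let $\bar U$ have the rescaled invariant law, with density $\bar\pi$. Stationarity gives $2\E\bar U^2=\bar a+\bar\beta\,\E\bar U$. Integrating $((\bar a+\bar vx/2)\bar\pi)'=(\bar\beta-\bar v/2-2x)\bar\pi$ gives $2\E\bar U\ge\bar\beta-\bar v/2$. Hence
\[
\E(\bar U-\bar\beta/2)^2\le\bar a/2+\bar\beta\bar v/8\to0,
\]
which completes the proof. \qed

\section{Appendix}

\subsection{Proofs of Lemmas \ref{lem:h} and \ref{lem:W}}

On $\{z=h\}$ we have $\mathcal A\zeta=b_c-D_yh\,b_s-\frac{\delta^2}2\sigma_s\sigma_s\tr\!:D_y^2h$. Let $h_j$ be the part of $h$ of degree $j$ in $(y,\delta,\mu)$. The terms of degree $j$ in $\mathcal A\zeta$ are
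\[
\Big(i\lambda_0-\big(Py+\mu\,\partial_\mu b_s(0,0)\big)\cdot\nabla_y-\frac{\delta^2}2\sigma_s\sigma_s\tr(0):\nabla_y^2\Big)h_j,
\]
plus terms that depend only on $h_1,\dots,h_{j-1}$. The operator is block triangular with respect to the degree in $y$. Each of its eigenvalues is $i\lambda_0$ minus a possibly empty sum of eigenvalues of $P$, and so is nonzero. This determines $h_1,\dots,h_{q-1}$, and $h_1$ is a multiple of $\mu$. Uniqueness implies evenness in $\delta$. Lemma \ref{lem:h} follows.

In \eqref{eq:W}, the polynomials $f_{ij}$ and $G_{ij}$ involve only variables of weight less than $i+j$. Their weighted degrees are at most $i+j$ and $i+j-1$. The stationary solution and its moment bounds are obtained by induction on the weight from
\[
W_{ij}(t)=\int_{-\infty}^te^{P(t-t')}\big(f_{ij}(W(t'))\,\de t'+G_{ij}(W(t'))\,\de B(t')\big).
\]
The second order part of $\cD$ lowers the weighted degree. Each monomial of $f_{ij}\cdot\nabla_{w_{ij}}$ either lowers the weighted degree, or preserves it and raises the ordinary degree. So $\cD$ is block triangular, with diagonal part $\sum Pw_{ij}\cdot\nabla_{w_{ij}}$. On polynomials without constant term, the eigenvalues of this diagonal part are nonempty sums of eigenvalues of $P$. Lemma \ref{lem:W} follows.

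\subsection{Proof of Proposition \ref{prop:br}}

For a smooth function $F(\zeta,y,\delta,\mu)$, let $[F]$ be the Taylor polynomial of degree $q-1$ in $(\delta,\mu)$ of $F(0,y^0(w),\delta,\mu)$. As a polynomial in $w$ it has weighted degree less than $q$. Let $\|\cdot\|$ be the $L^2$ seminorm for the law of $W(0)$, and put $e_*=\sqrt a+\delta^q$.

On $\{\zeta=0\}$, every term of $\mathcal AF$ or $\delta\sigma_iF$ that contains a derivative in $\zeta$ has a factor $\tilde b_c$ or $\delta\tilde\sigma_c$. Let $G^i$ be the $i$-th column of $G$. By Lemma \ref{lem:h}, \eqref{eq:s0}, the definition of \eqref{eq:W} and the chain rule,
\[
\big\|[\mathcal AF]-\cD[F]\big\|+\big\|[\delta\sigma_iF]-G^i\cdot\nabla_w[F]\big\|\le C_Fe_* .
\]
If a polynomial vanishes almost surely along $W$, then by It\^o's formula so do its images under $\cD$ and $G^i\cdot\nabla_w$. These operators therefore act on a finite-dimensional quotient on which $\|\cdot\|$ is a norm, and they are bounded there.

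It follows that the vector space $\mathcal I=\{F:\|[F]\|=O(e_*)\}$ is stable under $\mathcal A$ and under each $\delta\sigma_i$. It is then stable under the vector field $\mathcal A-\frac12\sum_i(\delta\sigma_i)^2$, which equals $b(\cdot,0)$ at $\delta=\mu=0$.

Let $V$ be the given bracket, and let $\tilde V$ be the same bracket with this vector field in place of $b(\cdot,0)$. Since $\zeta\in\mathcal I$, we get $\delta^j\tilde V\zeta\in\mathcal I$. But $[\delta^j\tilde V\zeta]=\delta^j(V_c(0)+O(\delta))$, and $V_c(0)\ne0$. So $\delta^j\le C(\sqrt a+\delta^q)$, which gives $a\ge c\epsilon^j$. As $\tau_*\to\infty$, condition \eqref{eq:fin} follows.

For the second assertion we use Nagano's theorem \cite{Nag}: a Lie algebra of analytic vector fields has an integral manifold through every point. Take the algebra generated by $b(\cdot,0)$ and the $\sigma_i$. By assumption, the tangent space at $0$ of its integral manifold lies in $\{z=0\}$. The origin is therefore exponentially stable for the restriction of $b(\cdot,0)$ to this manifold. So a neighbourhood of $0$ in it is contained in the strong stable manifold. Since $\sigma$ is constant, \eqref{eq:SDE} is also a Stratonovich equation, and its solution stays on the integral manifold. \qed

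\subsection{Examples}\label{sec:ex}

In both examples we take $q=4k$. The reference process is $y^0=\delta w$, with $\cD=\partial_w^2-w\partial_w$ and $W(0)$ standard Gaussian. Since $\de\eta=-\eta\,\de t$, the $\beta_p$ can be computed from the restriction of $\cM$ to $\{\eta=0\}$.

For \eqref{eq:ex}, the lowest order part of $h$ is $\delta^k\varphi(y/\delta)$, where $(i-\cD)\varphi=-w^k$. Hence $a\sim2\E|\varphi'(W(0))|^2\epsilon^k$, with a positive constant. For $k=2$ we have $\varphi'=-2w/(2+i)$, so $a\sim\frac85\epsilon^2$.

On $\{\eta=0\}$ we have $s_1=0$ and $b_1=(i+\delta w)\zeta+O(\epsilon^2)$. Also
\[
(\cD+2p\delta w)e^{2p\delta w}=4p^2\epsilon\,e^{2p\delta w}.
\]
Expanding in $\delta$ gives $\beta_p=4p^2\epsilon+O(\epsilon^2)$. So $l=1$, $\beta_0=4$, $v_0=8$ and $\Lambda=0$. At the times of Corollary \ref{cor}, $h(Y(t))$ is $O(\epsilon^{k/2})$ in probability. So $I$ may be replaced by $|Z|^2$ in case (iv), as stated in Section \ref{sec:model}.

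Next, for integers $1\le l\le k/2$ and real numbers $\alpha_1,\alpha_2,\alpha_3$, consider
\begin{align*}
\de Z&=(i-|Z|^2+\alpha_1Y^{2l})Z\,\de t+\sqrt\epsilon\,\big(\alpha_2Y^{k-1}\de B_1+\alpha_3Y^{l-1}Z\,\de B_2\big),\\
\de Y&=-Y\de t+\sqrt{2\epsilon}\,\de B_3 .
\end{align*}
Here $h=0$. With $m_j=\E W(0)^{2j}$, the definitions give
\[
a=\alpha_2^2m_{k-1}\epsilon^k,\qquad\beta_p=\big(2p\alpha_1m_l+p(2p-1)\alpha_3^2m_{l-1}\big)\epsilon^l+O(\epsilon^{l+1}).
\]
So $\beta_0=2\alpha_1m_l+\alpha_3^2m_{l-1}$ and $v_0=4\alpha_3^2m_{l-1}$. Every choice of $a_0>0$, $\beta_0\in\R$ and $v_0\ge0$ is attained. In particular, all four cases of Corollary \ref{cor} occur.

\end{document}
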